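# The Einstein relations on unimodular networks hold up to spectral dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee proved the Einstein relations $d_w=d_f+\tilde\zeta$ and $d_s=2d_f/d_w$ for unimodular random networks, under a resistance hypothesis that forces $\tilde\zeta\ge0$ and $d_s\le2$. We replace it by a weaker hypothesis that allows negative resistance exponents. The new hypothesis gives the first relation for every $\tilde\zeta$. For $\tilde\zeta\ge-d_f/2$, which corresponds to $d_s\le4$, it is necessary and sufficient for the two relations together. The threshold $-d_f/2$ is optimal. We also show that a Poincaré inequality at the root gives the relations in the same range, with no covering assumption.

## 1. Introduction

### 1.1 Setting

Let $(G,\rho)$ be a random rooted, connected, locally finite graph with graph metric $d$ and edge conductances $c(x,y)\ge0$. Put $c_x=\sum_yc(x,y)$ and $c(A)=\sum_{x\in A}c_x$. As in [L], edges of conductance zero are allowed and affect only the metric. From now on, "vertex" means a vertex with $c_x>0$.

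We assume throughout that $\rho$ lies in an infinite component of positive-conductance edges, and that the mass-transport principle holds:
$$\mathbb E\sum_yc_yF(\rho,y)=\mathbb E\sum_yc_yF(y,\rho)\tag{MTP}$$
for every nonnegative measurable isomorphism-invariant $F(x,y)=F(G,x,y)$. This is [L, Lemma 2.3] applied to $c_xc_yF$. It holds for reversible random networks with positive conductances, and for unimodular networks biased by $c_\rho$ [AL]. We do not need Lee's assumption $\mathbb E[1/c_\rho]<\infty$.

Write $B(x,R)$ for the closed ball, $V(x,R)=c(B(x,R))$, $B_R=B(\rho,R)$ and $V(R)=V(\rho,R)$. Given $G$, let $P_x$ and $E_x$ refer to the random walk $(X_n)$ started at $x$. The default starting point is $\rho$. Put
$$p_n(x,y)=\frac{P_x(X_n=y)}{c_y},\qquad \sigma_R=\min\{n:d(X_0,X_n)>R\},\qquad M_n=\max_{j\le n}d(X_0,X_j),$$
and let $\mathcal R(R)=R_{\rm eff}(\rho\leftrightarrow B_R^c)$.

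The *lower exponent* of a random function $A(R)$ is the essential infimum of $\liminf\log A(R)/\log R$. The *upper exponent* is the essential supremum of the corresponding $\limsup$. The exponent *exists* if these are equal and finite. Bounds involving $o(1)$ are meant almost surely.

The exponents of $V(R)$, $\sigma_R$ and $p_{2n}(\rho,\rho)^{-2}$ are $d_f$, $d_w$ and $d_s$. Their lower and upper versions are written $\underline d_f,\overline d_f$, and so on. Following [L], $\tilde\zeta_0$ is the upper exponent of $\mathcal R(R)$, and $\tilde\zeta$ is the supremum of the numbers $z$ such that, for every $\delta\in(0,1)$, almost surely
$$R_{\rm eff}(B_{R^{1-\delta}}\leftrightarrow B_R^c)\ge R^{z-\delta}\quad\text{for all large }R.$$
The Einstein relations, which include the existence of $d_w$ and $d_s$, are
$$\text{(E1)}\quad d_w=d_f+\tilde\zeta,\qquad\qquad\text{(E2)}\quad d_s=2d_f/d_w .$$

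### 1.2 Previous results

The best general result I know is Lee's [L, Theorem 1.1]: *if $d_f$ exists and $\tilde\zeta=\tilde\zeta_0$, then (E1) and (E2) hold.* For unimodular networks, this extends the exponent relations of the strongly recurrent theory [BJKS, KM]. Lee also proves [L, Theorem 1.3]
$$2\underline d_f-\overline d_f+\tilde\zeta\le\underline d_w\le\overline d_w\le\overline d_f+\tilde\zeta_0,\qquad 2\Big(1-\frac{\tilde\zeta_0}{\underline d_w}\Big)\le\underline d_s\le\overline d_s\le\frac{2\overline d_f}{\underline d_w}.\tag{1}$$

Since $\tilde\zeta_0\ge0$, his hypothesis fails whenever $\tilde\zeta<0$, even on $\mathbb Z^3$. For transient networks, the bounds in (1) that involve $\tilde\zeta_0$ say only that $\overline d_w\le\overline d_f$ and $\underline d_s\ge2$. For $\tilde\zeta<0$, Lee suggests that a Poincaré inequality together with some bounded covering condition should be imposed [L, Remark 1.4].

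The other general results I know in the transient regime require estimates that are uniform over all balls. These include the theorems of Grigor'yan and Telcs [GT] and Eriksson-Bique's recent proof of the resistance conjecture [EB]. Anchored heat kernel bounds are known for lattice conductance models under moment conditions [MO, ACSY]. For bounded i.i.d. conductances on $\mathbb Z^d$, Berger, Biskup, Hoffman and Kozma [BBHK] found that traps can change the return exponent exactly when $d\ge5$.

### 1.3 New results

Define
$$\zeta_*=\text{the upper exponent of }\ \mathcal R(2R)-\mathcal R(R).$$
Lemma 5 shows that $2-\overline d_f\le\tilde\zeta\le\zeta_*$ and $\tilde\zeta_0=\max(\zeta_*,0)$. So Lee's hypothesis is exactly $\tilde\zeta=\zeta_*\ge0$. We remove the sign condition. The remaining condition $\tilde\zeta=\zeta_*$ holds, for example, whenever the Green function decays like a power of the distance (Lemma 14).

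**Theorem 1.** *Suppose that $d_f$ exists and $\tilde\zeta<\infty$.*

*(a) If $\tilde\zeta=\zeta_*$, then (E1) holds and*
$$\min\{4,\,2d_f/d_w\}\le\underline d_s\le\overline d_s\le2d_f/d_w .$$
*Moreover $M_n=n^{1/d_w+o(1)}$, $E_\rho\sigma_R=R^{d_w+o(1)}$ and $E_\rho M_n^2=n^{2/d_w+o(1)}$.*

*(b) If $\tilde\zeta\ge-d_f/2$, then (E1) and (E2) both hold if and only if $\tilde\zeta=\zeta_*$.*

Let $\mathcal E(f)=\sum_{\{x,y\}}c(x,y)(f(x)-f(y))^2$, and let $\mathcal E_D(f)$ be the same sum over edges inside $D$. Say that $\mathrm{PI}(b)$ holds if for every $\delta>0$, almost surely, for all large $R$ and all $f$,
$$\min_{m\in\mathbb R}\sum_{y\in B_R}c_y(f(y)-m)^2\le R^{b+\delta}\,\mathcal E_{B_{R^{1+\delta}}}(f).\tag{2}$$

**Theorem 2.** *Suppose that $d_f$ exists, $\tilde\zeta<0$, and $\mathrm{PI}(d_f+\tilde\zeta)$ holds. Then all conclusions of Theorem 1(a) hold. If in addition $\tilde\zeta\ge-d_f/2$ or $\tilde\zeta=\zeta_*$, then (E2) holds.*

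**Theorem 3 (sharpness).** *(a) For all real $b\ge2$ and $a>2b$, there is a network with $d_f=a$, $\tilde\zeta=\zeta_*=b-a$, $d_w=b$ and $d_s=4<2a/b$.*

*(b) The same values of $d_f,\tilde\zeta,\zeta_*,d_w$ occur, together with $\overline d_s<2a/b$, in a network with bounded degrees and conductances bounded above and below.*

*(c) For every integer $d\ge5$, there are $\{0,1\}$-valued conductances on $G=\mathbb Z^{d+1}$ satisfying $\mathrm{PI}(2)$, with $d_f=d$, $\tilde\zeta=2-d$, $d_w=2$ and $\underline d_s<d$.*

*All these networks satisfy (MTP) and $\mathbb E[1/c_\rho]<\infty$.*

Since always $\tilde\zeta\ge2-d_f$, part (a) shows that the equivalence in Theorem 1(b) fails for every possible pair $(d_f,\tilde\zeta)$ outside the stated range. In part (c), every ball is covered by boundedly many balls of half the radius. Thus, given the Poincaré inequality, bounded covering as stated in [L, Remark 1.4] is unnecessary when $\tilde\zeta\ge-d_f/2$ and does not suffice in general.

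We also improve the walk bounds in (1) when $d_f$ need not exist.

**Theorem 4.** *If $\overline d_f<\infty$ and $\zeta_*<\infty$, then*
$$\underline d_f+\tilde\zeta\le\underline d_w\le\underline d_f+\tilde\zeta_0,\qquad\overline d_f+\tilde\zeta\le\overline d_w\le\overline d_f+\zeta_* .$$

The hypotheses carry no quantitative probability bounds, so they give uniform estimates only on a set of good vertices. We prove an isocapacitary inequality for subsets of that set. It controls the Green function from an arbitrary vertex to the good vertices. Mass transport then exchanges the two arguments, which controls the Green function from a good root to all vertices.

## 2. Preliminaries

The letters $C$ and $\kappa$ denote positive constants that may change from line to line. An *invariant set* has the form $\{x:(G,x)\in\mathscr A\}$ with $\mathscr A$ measurable. By (MTP), a property that holds almost surely at $\rho$ holds almost surely at every vertex.

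Markov's inequality and the Borel–Cantelli lemma give:

**(BC)** If $Y_R\ge0$ and $\sup_R\mathbb EY_R<\infty$, then $Y_R\le R^{o(1)}$ along $R=2^k$.

Exponents of monotone functions can be computed along any geometric sequence.

We use the following standard potential theory [LP, Ba2]. Let $\tau_D$ be the exit time from $D$, and let $\eta_S=\min\{n\ge1:X_n\in S\}$. Put
$$g_D(x,y)=\sum_{n\ge0}\frac{P_x(X_n=y,\ n<\tau_D)}{c_y},\qquad g(x,y)=\sum_{n\ge0}p_n(x,y).$$
These kernels are symmetric. They satisfy $g(x,y)\le g(x,x)$ and, for finite $D\ni x$, $g_D(x,y)\le g_D(x,x)=R_{\rm eff}(x\leftrightarrow D^c)$. In particular,
$$E_\rho\sigma_R=\sum_{y\in B_R}c_yg_{B_R}(\rho,y)\le\mathcal R(R)V(R).\tag{3}$$

For finite $S\subset D$, define
$$\mu(w,y)=c_wP_w(\tau_D<\eta_S,\ X_{\tau_D}=y)\qquad(w\in S,\ y\notin D).$$
The total mass of $\mu$ is $\mathcal C(S,D):=1/R_{\rm eff}(S\leftrightarrow D^c)$. Decomposing at the last visit to $S$ before $\tau_D$ gives
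$$P_x(X_{\tau_D}=y)=\sum_{w\in S}g_D(x,w)\mu(w,y)\qquad(x\in S).\tag{4}$$

For finite $A$, let $\operatorname{cap}(A)$ be the infimum of $\mathcal E(f)$ over finitely supported $f$ with $f|_A=1$. The walk from $x$ is transient if and only if $\operatorname{cap}(\{x\})>0$. In a transient network, the measure $e_A(x)=c_xP_x(\eta_A=\infty)$ on $A$ has mass $\operatorname{cap}(A)$, and
$$P_w(X\text{ visits }A)=\sum_{x\in A}g(w,x)e_A(x).\tag{5}$$

By the spectral theorem, $p_j(x,x)\le p_{2n}(x,x)$ for $j\ge2n$.

In the transient case, define the *resistance tail*
$$T_x(r)=g(x,x)-g_{B(x,r)}(x,x).$$
Thus $T_\rho(R)=\mathcal R(\infty)-\mathcal R(R)$.

**Lemma 5.** *We have $2-\overline d_f\le\tilde\zeta\le\zeta_*$ and $\tilde\zeta_0=\max(\zeta_*,0)$. If $\zeta_*\le-\nu<0$, then the walk is transient and $T_\rho(R)\le R^{-\nu+o(1)}$.*

*Proof.* The statements about $\tilde\zeta_0$ and $T_\rho$ follow by summing the increments of $\mathcal R$ over dyadic scales, and from $\mathcal R(2R)-\mathcal R(R)\le\mathcal R(2R)$.

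The function $\min\{1,(2-2d(\rho,\cdot)/R)_+\}$ equals $1$ on $B_{R/2}$, vanishes off $B_R$, and has energy at most $4V(R)/R^2$. Hence $\tilde\zeta\ge2-\overline d_f$.

If $\zeta_*\ge0$, then $\tilde\zeta\le\tilde\zeta_0=\zeta_*$. Suppose instead that $\zeta_*\le-\nu<0$. Shorting the sphere of radius $r=\lfloor R^{1-\delta}\rfloor$ gives
$$R_{\rm eff}(B_r\leftrightarrow B_R^c)\le\mathcal R(R)-\mathcal R(r-1)\le R^{-\nu(1-\delta)+o(1)}.$$
Letting $\delta\to0$ gives $\tilde\zeta\le-\nu$. ∎

The next lemma is standard; compare [L, §4.2].

**Lemma 6.** *Suppose that $d_f$ and $d_w$ exist. Then*
$$2(1-\tilde\zeta_0/d_w)\le\underline d_s\le\overline d_s\le2d_f/d_w.$$
*If also $d_s$ exists and $d_s\le2$, then $\tilde\zeta_0\le d_w(1-d_s/2)$.*

*Proof.* Note that $d_w\ge1$. For each $\varepsilon>0$, almost surely
$$P_\rho\big(R^{d_w-\varepsilon}<\sigma_R\le R^{d_w+\varepsilon}\big)\to1.\tag{6}$$
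Cauchy–Schwarz gives $p_{2n}(\rho,\rho)\ge P_\rho(\sigma_R>n)^2/V(R)$. Hence $\overline d_s\le2d_f/d_w$.

Put $U_n=\sum_{j<n}p_j(\rho,\rho)$. The Markov property, applied at the first visit to $\rho$ after $\sigma_R$ and at time $n$ respectively, gives
$$U_n\le\mathcal R(R)+P_\rho(\sigma_R\le n)U_n,\qquad\mathcal R(R)\le U_n+P_\rho(\sigma_R>n)\mathcal R(R).$$
By (6), the upper exponent of $U_n$ is therefore $\tilde\zeta_0/d_w$. The remaining claims follow because $np_{2n}(\rho,\rho)\le U_{2n}$, and because $U_n\le n^{1-d_s/2+o(1)}$ when $d_s\le2$. ∎

## 3. The lower bound on exit times

The following lemma passes from sums over balls to the root. Mass transport is used for a similar purpose in [GLP, §3.1].

**Lemma 7.** *For every invariant function $f(x)=f(G,x)\in[0,\infty)$ and every $r\ge0$, with the convention $0/0=0$,*
$$\mathbb E\left[\frac{f(\rho)V(r)}{\sum_{x\in B_{2r}}c_xf(x)}\right]\le1 .$$

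*Proof.* Let
$$F(x,z)=\frac{\mathbf 1_{\{d(x,z)\le r\}}f(x)}{\sum_{y\in B(z,r)}c_yf(y)}.$$
Then $\sum_xc_xF(x,\rho)\le1$. Since $B(z,r)\subset B_{2r}$ for $z\in B_r$, the sum $\sum_zc_zF(\rho,z)$ is at least the ratio in the statement. Apply (MTP). ∎

**Proposition 8.** *If $0\le2r\le R$ and $\varphi\ge0$ is nonincreasing, then*
$$\mathbb E\big[V(r)\,R_{\rm eff}(B_{2r}\leftrightarrow B_R^c)\,\varphi(\sigma_{2R})\big]\le\sum_{n\ge1}\varphi(n).$$

*Proof.* Let $S=B_{2r}$ and $D=B_R$. For a walk started at $x\in S$, let $L$ be the time of its last visit to $S$ before $\tau_D$. Since $D\subset B(x,2R)$, we have $\sigma_{2R}\ge\tau_D\ge L+1$. Stationarity of the measure $c$ gives, for each $j\ge0$,
$$\sum_{x\in S}c_xP_x(L=j)\le\sum_{w\in S}\sum_xc_xP_x(X_j=w)P_w(\tau_D<\eta_S)=\mathcal C(S,D).$$
So $f(x)=E_x\varphi(\sigma_{2R})$ satisfies $\sum_{x\in S}c_xf(x)\le\mathcal C(S,D)\sum_{n\ge1}\varphi(n)$. Apply Lemma 7. ∎

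**Corollary 9.** *Suppose that $\overline d_f$ and $\tilde\zeta$ are finite. Then $\underline d_w\ge\underline d_f+\tilde\zeta$ and $\overline d_w\ge\overline d_f+\tilde\zeta$. If $b=\underline d_f+\tilde\zeta>0$, then $E_\rho M_n^{\,b}\le n^{1+o(1)}$.*

*Proof.* Take $\varphi(n)=n^{-1-\delta}$ and $2r=R^{1-\delta}$. By (BC), along dyadic $R$, both $\sigma_{2R}^{-1-\delta}$ and $E_\rho[\sigma_{2R}^{-1-\delta}]$ are at most
$$V(R^{1-\delta}/2)^{-1}R^{-\tilde\zeta+\delta+o(1)}.$$
The first bound gives the two inequalities on letting $\delta\to0$.

By the second bound and monotonicity, for each $\varepsilon>0$ there is an almost surely finite $C$ such that
$$P_\rho(M_n>R)=P_\rho(\sigma_R\le n)\le Cn^{1+\varepsilon}R^{-b+\varepsilon}\qquad(n,R\ge1).$$
Since $M_n\le n$, integrating against $bR^{b-1}dR$ gives $E_\rho M_n^{\,b}\le Cn^{1+2\varepsilon}$. ∎

## 4. Isocapacitary inequalities on invariant sets

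**Definition.** Let $q>1$. Property $\mathrm I(q)$ holds if the walk is almost surely transient and there are invariant sets $\mathcal A_K$ and deterministic constants $C_K$, for $K\in\mathbb N$, such that almost surely $\rho\in\bigcup_K\mathcal A_K$ and
$$c(A)\le C_K\operatorname{cap}(A)^q\quad\text{for every finite }A\subset\mathcal A_K.$$

When such an inequality holds for all finite sets, its link with heat kernel decay is classical and goes back to Maz'ya and Varopoulos. Here nothing is assumed outside $\mathcal A_K$.

### 4.1 Consequences of $\mathrm I(q)$

**Proposition 10.** *Assume $\mathrm I(q)$. Then almost surely, for every vertex $w$ and every $t>0$,*
$$c\{x\in\mathcal A_K:g(w,x)>t\}\le C_Kt^{-q}.\tag{7}$$
*For every $s>q$, almost surely $\sum_yc_yg(\rho,y)^s<\infty$. Furthermore,*
$$E_\rho\sigma_R\le R^{\overline d_f(1-1/q)+o(1)},\qquad\underline d_s\ge\min\Big\{4,\frac{2q}{q-1}\Big\}.$$

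*Proof.* Let $A$ be a finite subset of the set in (7). By (5), $t\operatorname{cap}(A)\le1$, so $c(A)\le C_Kt^{-q}$. This proves (7).

By (MTP) and the symmetry of $g$,
$$\mathbb E\big[\mathbf 1_{\mathcal A_K}(\rho)\,c\{y:g(\rho,y)>t\}\big]=\mathbb E\big[c\{x\in\mathcal A_K:g(\rho,x)>t\}\big]\le C_Kt^{-q}.$$
Integrate against $st^{s-1}dt$ over $(0,1)$. This shows that $\sum_yc_y\min\{1,g(\rho,y)\}^s<\infty$ almost surely on $\{\rho\in\mathcal A_K\}$. Since $K$ is arbitrary and $g(\rho,y)\le g(\rho,\rho)<\infty$, we get $g(\rho,\cdot)\in\ell^s(c)$ almost surely.

Hölder's inequality now gives
$$E_\rho\sigma_R\le\sum_{y\in B_R}c_yg(\rho,y)\le\|g(\rho,\cdot)\|_s\,V(R)^{1-1/s}.$$
Letting $s\downarrow q$ proves the exit time bound.

Finally take $s>\max(q,2)$ and put $u=\sum_{j=0}^{n-1}p_{2j}(\rho,\cdot)$. Then $\|u\|_1=n$ and $u\le g(\rho,\cdot)$. By Hölder's inequality, with $C$ almost surely finite,
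$$n^2p_{4n}(\rho,\rho)\le\sum_{i,j<n}p_{2i+2j}(\rho,\rho)=\|u\|_2^2\le\|u\|_1^{\frac{s-2}{s-1}}\|u\|_s^{\frac s{s-1}}\le Cn^{\frac{s-2}{s-1}}.$$
So $p_{4n}(\rho,\rho)\le Cn^{-s/(s-1)}$. Let $s\downarrow\max(q,2)$. ∎

The next proposition gives the converse direction in Theorem 1(b).

**Proposition 11.** *Suppose that $d_f$ exists and $\mathrm I(q)$ holds with $q>2$. Then $\zeta_*\le-\tilde\zeta-2d_f/q$.*

*Proof.* By Lemma 5 and transience, $2-d_f\le\tilde\zeta\le0$. Fix $K$ and $\delta\in(0,1)$. Put $2r=R^{1-\delta}$, $S=B_{2r}$ and $D=B_R$. By (7), for every vertex $w$,
$$\sum_{x\in S\cap\mathcal A_K}c_xg(w,x)^2\le\int_0^\infty2t\min\{c(S),C_Kt^{-q}\}\,dt\le Cc(S)^{1-2/q}.\tag{8}$$
For $x\in S$ we have $D\subset B(x,2R)$. So the strong Markov property and (4) give
$$T_x(2R)\le g(x,x)-g_D(x,x)=E_x\,g(X_{\tau_D},x)\le\sum_{w,y}\mu(w,y)\,g(w,x)g(y,x).$$
Multiply by $c_x$ and sum over $x\in S\cap\mathcal A_K$. Cauchy–Schwarz and (8) yield
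$$\sum_{x\in S\cap\mathcal A_K}c_xT_x(2R)\le C\,\mathcal C(S,D)\,V(2r)^{1-2/q}.$$
Apply Lemma 7 to $f(x)=\mathbf 1_{\mathcal A_K}(x)T_x(2R)$, and then (BC). On $\{\rho\in\mathcal A_K\}$, along dyadic $R$,
$$T_\rho(2R)\le R^{o(1)}\,\mathcal C(S,D)\frac{V(2r)^{1-2/q}}{V(r)}\le R^{-\tilde\zeta+\delta-2(1-\delta)d_f/q+o(1)}.$$
The function $T_\rho$ is monotone, and $\mathcal R(2R)-\mathcal R(R)\le T_\rho(R)$. Since $K$ and $\delta$ are arbitrary, the claim follows. ∎

### 4.2 Three ways to obtain $\mathrm I(q)$

Resistance tails control the Green function off the diagonal. The positivity used in the proof is the one behind the Markov property of the Gaussian free field.

**Lemma 12.** *In a transient network, if $r\ge0$ is an integer and $d(x,y)\ge2r+2$, then*
$$g(x,y)^2\le T_x(r)T_y(r).$$

*Proof.* For finite $D$, the matrix $g_D$ is the inverse of the matrix of $\mathcal E$ on functions supported in $D$. So for finitely supported $m$,
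$$\sum_{u,v}m(u)m(v)g_D(u,v)=\max_{\operatorname{supp}f\subset D}\Big(2\sum_um(u)f(u)-\mathcal E(f)\Big).$$
The right side increases with $D$. Hence $g-g_D$ is positive semidefinite.

Take $D=B(x,r)\cup B(y,r)$. The two balls are disjoint and no edge joins them. Therefore $g_D(x,y)=0$, $g_D(x,x)=g_{B(x,r)}(x,x)$ and $g_D(y,y)=g_{B(y,r)}(y,y)$. The principal minor of $g-g_D$ at $\{x,y\}$ is thus $T_x(r)T_y(r)-g(x,y)^2$, and it is nonnegative. ∎

**Proposition 13.**

*(a) If $\overline d_f<\infty$ and $\zeta_*<0$, then $\mathrm I(q)$ holds for all $q>\overline d_f/|\zeta_*|$.*

*(b) If $\underline d_s>2\theta>2$, then $\mathrm I(\theta/(\theta-1))$ holds.*

*(c) If $d_f$ exists, $0<b<d_f$ and $\mathrm{PI}(b)$ holds, then $\mathrm I(q)$ holds for all $q>d_f/(d_f-b)$. Moreover, uniformly over $f$ supported in $B_R$,*
$$\sum_yc_yf(y)^2\le R^{b+o(1)}\mathcal E(f).\tag{9}$$

*Proof.* Constants in this proof are deterministic and may depend on $K$. By (5),
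$$c(A)=\sum_{x\in A}e_A(x)\sum_{y\in A}c_yg(x,y).$$
So for (a) and (b) it suffices to prove transience and
$$\sum_{y\in A}c_yg(x,y)\le Cc(A)^{1-1/q}\qquad(x\in A\subset\mathcal A_K).\tag{10}$$

(a) By Lemma 5, the walk is transient and $|\zeta_*|\le\overline d_f-2$, so $q>1$. Choose $\alpha>\overline d_f$ and $0<\nu<|\zeta_*|$ with $\nu q>\alpha$. Let $\mathcal A_K$ consist of the vertices $x$ with $g(x,x)\le K$ and
$$V(x,r)\le K(1+r)^\alpha,\qquad T_x(r)\le K(1+r)^{-\nu}\qquad\text{for all integers }r\ge0.$$
By Lemma 5, almost surely $\rho\in\bigcup_K\mathcal A_K$.

For $x,y\in\mathcal A_K$ we have $g(x,y)\le C(1+d(x,y))^{-\nu}$. If $d(x,y)\ge2$, this is Lemma 12 with $r=\lfloor d(x,y)/2\rfloor-1$. Otherwise it follows from $g(x,y)\le K$. Summing over dyadic annuli gives
$$\sum_{y\in\mathcal A_K}c_yg(x,y)^q\le C\sum_{j\ge0}2^{j(\alpha-\nu q)}\le C.$$
Hölder's inequality gives (10).

(b) The walk is transient since $\underline d_s>2$. Let
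$$\mathcal A_K=\{x:p_{2n}(x,x)\le K(n+1)^{-\theta}\text{ for all }n\ge0\}.$$
For $x,y\in\mathcal A_K$, Cauchy–Schwarz gives
$$p_n(x,y)\le\big(p_{2\lfloor n/2\rfloor}(x,x)\,p_{2\lceil n/2\rceil}(y,y)\big)^{1/2}\le C(n+1)^{-\theta}.$$
Hence the left side of (10) is at most
$$\sum_{n\ge0}\min\{1,Cc(A)(n+1)^{-\theta}\}\le\int_0^\infty\min\{1,Cc(A)t^{-\theta}\}\,dt\le Cc(A)^{1/\theta},$$
as required.

(c) Define $\delta>0$ by $d_f/q=d_f-b-(d_f+4)\delta$. Then $\delta<1$ and $2\delta<d_f-b$. Let $\mathcal A_K$ consist of the vertices $x$ with $c_x\ge1/K$ such that, for all $R\ge K$, inequality (2) holds with centre $x$ and
$$R^{d_f-\delta}\le V(x,R)\le R^{d_f+\delta}.$$
Almost surely $\rho\in\bigcup_K\mathcal A_K$.

Let $f$ be finitely supported, and let $m_R(x)$ be its $c$-weighted mean on $B(x,R)$. For $x\in\mathcal A_K$ and $R\ge K$, Jensen's inequality and (2) give
$$|m_R(x)-m_{2R}(x)|^2\le\frac{(2R)^{b+\delta}\mathcal E(f)}{V(x,R)}\le CR^{b-d_f+2\delta}\mathcal E(f).$$
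Since $m_R(x)\to0$ as $R\to\infty$, telescoping gives the first bound below. The second follows from the first and (2):
$$m_R(x)^2\le CR^{b-d_f+2\delta}\mathcal E(f),\qquad\sum_{y\in B(x,R)}c_yf(y)^2\le CR^{b+3\delta}\mathcal E(f).\tag{11}$$
The second bound implies $\operatorname{cap}(\{x\})>0$, so the walk is transient. It also implies (9), because $\delta\to0$ as $q\downarrow d_f/(d_f-b)$.

Now let $A\subset\mathcal A_K$ be finite and nonempty, and suppose $f|_A=1$. Put $R=2K(Kc(A))^{1/d_f}$, so that $R\ge2K$. It suffices to show
$$\mathcal E(f)\ge\kappa R^{d_f-b-(d_f+4)\delta},\tag{12}$$
since the right side is a constant multiple of $c(A)^{1/q}$.

If $m_R(x)>1/2$ for some $x\in A$, then (12) follows from (11). Otherwise (2) gives
$$c(A\cap B(x,R))\le4R^{b+\delta}\mathcal E_{B(x,R^{1+\delta})}(f)\qquad(x\in A).\tag{13}$$
Let $N$ be a maximal subset of $A$ with pairwise distances greater than $R$. The balls $B(x,R)$, $x\in N$, cover $A$, and the balls $B(x,R/2)$ are disjoint.

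Fix an edge, and consider the points $x\in N$ for which $B(x,R^{1+\delta})$ contains it. If $x_0$ is one of them, all their balls $B(x,R/2)$ lie in $B(x_0,3R^{1+\delta})$. So their number is at most
$$CR^{(1+\delta)(d_f+\delta)-(d_f-\delta)}\le CR^{(d_f+3)\delta}.$$
Summing (13) over $N$ gives $c(A)\le CR^{b+(d_f+4)\delta}\mathcal E(f)$, which is (12). ∎

## 5. Proofs of Theorems 1, 2 and 4

**Proof of Theorem 4.** The lower bounds are Corollary 9. By (BC), $\sigma_R\le R^{o(1)}E_\rho\sigma_R$ along dyadic $R$. So (3) gives $\underline d_w\le\underline d_f+\tilde\zeta_0$, and it remains to prove
$$E_\rho\sigma_R\le R^{\overline d_f+\zeta_*+o(1)}.\tag{14}$$
For $\zeta_*\ge0$ this follows from (3) and Lemma 5. For $\zeta_*<0$ it follows from Propositions 13(a) and 10, on letting $q\downarrow\overline d_f/|\zeta_*|$. ∎

**Proof of Theorem 1(a) and the first assertion of Theorem 2.** Put $b=d_f+\tilde\zeta$. By Lemma 5, $b\ge2$.

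Suppose first that $\tilde\zeta<0$. Under the hypotheses of either theorem, Proposition 13(a) or (c) gives $\mathrm I(q)$ for all $q>d_f/(d_f-b)$. Proposition 10 then yields
$$E_\rho\sigma_R\le R^{b+o(1)},\qquad\underline d_s\ge\min\{4,2d_f/b\}.\tag{15}$$
By (BC) and Corollary 9, $d_w=b$.

Suppose next that $\tilde\zeta=\zeta_*\ge0$. Then $d_w=b$ by Theorem 4, and (15) follows from (14) and Lemma 6.

In both cases Lemma 6 gives $\overline d_s\le2d_f/b$. The identity $\{M_n>R\}=\{\sigma_R\le n\}$ gives $M_n=n^{1/b+o(1)}$. The lower bounds on $E_\rho\sigma_R$ and $E_\rho M_n^2$ follow from (6). Finally, since $b\ge2$, Corollary 9 gives
$$E_\rho M_n^2\le(E_\rho M_n^{\,b})^{2/b}\le n^{2/b+o(1)}.\qquad∎$$

**Proof of Theorem 1(b).** The condition $\tilde\zeta\ge-d_f/2$ says that $2d_f/(d_f+\tilde\zeta)\le4$. So sufficiency follows from part (a).

Conversely, assume (E1) and (E2). By Lemma 5, it is enough to show $\zeta_*\le\tilde\zeta$.

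If $\tilde\zeta\ge0$, then $d_s\le2$, and Lemma 6 gives $\zeta_*\le\tilde\zeta_0\le d_w-d_f=\tilde\zeta$.

If $-d_f/2\le\tilde\zeta<0$, then $d_s/2=d_f/(d_f+\tilde\zeta)>1$. Proposition 13(b) gives $\mathrm I(q)$ for all $q>d_f/|\tilde\zeta|$, and every such $q$ exceeds $2$. Apply Proposition 11 and let $q\downarrow d_f/|\tilde\zeta|$. This gives $\zeta_*\le-\tilde\zeta-2|\tilde\zeta|=\tilde\zeta$. ∎

**Proof of the second assertion of Theorem 2.** The case $\tilde\zeta\ge-d_f/2$ follows from the first assertion. Suppose $\tilde\zeta=\zeta_*<0$, and put $b=d_f+\tilde\zeta$.

The transition operator killed outside $B_R$ is self-adjoint on $\ell^2(B_R,c)$ and has nonnegative entries. Its norm is therefore its largest eigenvalue $1-\lambda_R$. By (9), $\lambda_R\ge R^{-b-o(1)}$. Splitting returns to $\rho$ according to whether they occur after or before $\sigma_R$ gives
$$\frac n2\,p_{2n}(\rho,\rho)\le\sum_{j\ge n}p_j(\rho,\rho)\le T_\rho(R)+\frac{e^{-n\lambda_R}}{c_\rho\lambda_R}.$$
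Take $R=n^{1/(b+\varepsilon)}$. The last term decays faster than any power of $n$, and $T_\rho(R)\le R^{\tilde\zeta+o(1)}$ by Lemma 5. Letting $\varepsilon\to0$ gives $\underline d_s\ge2(1-\tilde\zeta/b)=2d_f/b$. This matches the upper bound in the first assertion. ∎

## 6. Sharpness: proof of Theorem 3

**Lemma 14.** *Let $\nu>0$. If almost surely $g(\rho,y)=d(\rho,y)^{-\nu+o(1)}$ as $d(\rho,y)\to\infty$, then $\tilde\zeta=\zeta_*=-\nu$.*

*Proof.* For $w\in B_R$,
$$g(w,\rho)-g_{B_R}(w,\rho)=E_w\,g(X_{\tau_{B_R}},\rho)\le R^{-\nu+o(1)},$$
uniformly in $w$. Taking $w=\rho$ gives $\zeta_*\le-\nu$.

All positive-conductance components are infinite, so the hypothesis forces $g(\rho,\cdot)>0$ everywhere. Hence on $S=B_{R^{1-\delta}}$, for large $R$,
$$g_{B_R}(\rho,\cdot)\ge R^{-\nu(1-\delta)-o(1)}-R^{-\nu+o(1)}\ge R^{-\nu}.$$
Summing (4) over $y$, with $x=\rho$, gives $1\ge R^{-\nu}\mathcal C(S,B_R)$. So $\tilde\zeta\ge-\nu$, and Lemma 5 completes the proof. ∎

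### 6.1 Attaching finite trees

Fix $a>b\ge2$. Barlow [Ba1] constructs an infinite graph with bounded degrees and conductances bounded above and below, on which $V(x,r)\asymp r^a$, $E_x\sigma_r\asymp r^b$ and the elliptic Harnack inequality hold uniformly. By [GT], these properties imply two-sided sub-Gaussian heat kernel bounds with parameters $(a,b)$.

Root this graph uniformly in a sequence of Følner sets and take a subsequential local limit $(H,o)$. The limit is unimodular [AL]. It inherits the volume and heat kernel bounds, since each of them involves only a finite ball. Summing the heat kernel bounds over time gives
$$V_H(x,r)\asymp r^a\quad(r\ge1),\qquad g_H(x,y)\asymp(1+d(x,y))^{b-a}.\tag{16}$$
For $(a,b)=(d,2)$ we simply take $H=\mathbb Z^d$.

Form $G$ by identifying each $x\in H$ with the root of a finite random weighted tree $\mathsf t_x$. Let $\pi$ map $\mathsf t_x$ to $x$. In our examples, the trees have bounded degrees and conductances at most $1$. They are i.i.d. or form a translation-invariant family on $\mathbb Z^d$, and $\mathbb E|\mathsf t_o|<\infty$.

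Bias the law by $c(\mathsf t_o)$, and choose $\rho\in\mathsf t_o$ with probability proportional to $c_\rho$. Mass transport on $H$, applied to $\sum_{u\in\mathsf t_x,v\in\mathsf t_y}c_uc_vF(u,v)$, gives (MTP). Also $\mathbb E[1/c_\rho]$ is a constant multiple of the unbiased mean of $|\mathsf t_o|$, so it is finite. Almost sure statements are unaffected by the bias.

By (BC),
$$\sum_{x\in B_H(o,R)}|\mathsf t_x|\le R^{a+o(1)}.\tag{17}$$
Together with (16), this gives $d_f=a$.

A unit current from $\rho$ to infinity enters $H$ at $o$, and none of it flows in the other trees. Hence
$$g(\rho,y)=g_H(o,\pi y)\qquad\text{for }y\notin\mathsf t_o\setminus\{o\}.\tag{18}$$
Likewise $g(x,x)=g_H(x,x)\le C$ for $x\in H$.

For $x\in H$, let $h_x(n)$ be the probability that the walk from $x$ steps into $\mathsf t_x$ and takes at least $n$ steps to return to $x$. The walk from $\rho$ visits $x$ with probability $g(\rho,x)/g(x,x)$. So the strong Markov property gives
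$$Z(n):=\sum_{j\ge n}p_j(\rho,\rho)\ge\kappa\,g_H(o,x)^2\,h_x(n).\tag{19}$$

We will also use the following implication, for $\gamma\ge1$:
$$\underline d_s\ge4\ \text{ and }\ Z(n)\ge n^{-\gamma-o(1)}\quad\Longrightarrow\quad\overline d_s\le4\gamma.\tag{20}$$
To see it, let $N=\lceil n^{\gamma+\varepsilon}\rceil$. For large $n$ we have $Z(N)\le N^{-1+o(1)}\le Z(2n)/2$. Hence $Np_{2n}(\rho,\rho)\ge Z(2n)/2$, so $p_{2n}(\rho,\rho)\ge n^{-2\gamma-\varepsilon-o(1)}$.

### 6.2 Part (a)

We use the trapping mechanism of [BBHK]. Let $k_x$ be i.i.d. with $\mathbb P(k_x=k)\propto k^{-2}$ for $k\ge1$. Let $\mathsf t_x$ be a path $x,x',x''$ with $c(x,x')=2^{-k_x}$ and $c(x',x'')=1$.

By (18) and Lemma 14, $\tilde\zeta=\zeta_*=b-a$. Since $a>2b$, Theorem 1(a) gives $d_w=b$ and $\underline d_s\ge4$.

By Borel–Cantelli, for all large $k$ there is $x\in B_H(o,k^{4/a})$ with $k_x=k$. For this $x$,
$$h_x(2^k)\ge\kappa2^{-k}(1-2^{-k})^{2^k}\ge\kappa2^{-k}.$$
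So (19) gives $Z(n)\ge n^{-1-o(1)}$, and (20) gives $d_s=4$.

### 6.3 Part (b)

Let $k_x$ be i.i.d. with $\mathbb P(k_x=k)\propto2^{-k}k^{-2}$ for $k\ge2$. Let $\mathsf t_x$ be the complete binary tree of height $k_x$, with unit conductances.

By (17), $k_x=O(\log(2+d(o,x)))$. Thus $d(\rho,y)/d(o,\pi y)\to1$ as $y\to\infty$. As before, Lemma 14 and Theorem 1(a) give $\tilde\zeta=\zeta_*=b-a$, $d_w=b$ and $\underline d_s\ge4$.

By Borel–Cantelli, for all large $k$ there is $x\in B_H(o,(2^kk^4)^{1/a})$ with $k_x=k$. Inside $\mathsf t_x$, the depth of the walk is a random walk with a $2:1$ bias towards the leaves. From depth $1$ it reaches the leaves before $x$ with probability at least $1/2$. From a leaf it reaches $x$ before returning to the leaves with probability $1/(2^k-1)$. Therefore $h_x(2^k)\ge\kappa$.

By (19), $Z(n)\ge n^{-\gamma-o(1)}$ with $\gamma=2(1-b/a)>1$. By (20),
$$\overline d_s\le8\Big(1-\frac ba\Big)=\frac{2a}b-\frac{2(a-2b)^2}{ab}<\frac{2a}b .$$

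### 6.4 Part (c)

Let $H=\mathbb Z^d$ with $d\ge5$, and $o=0$. Put $\Lambda_0=\mathbb Z^d$, and choose $\Lambda_{k+1}$ uniformly among the $2^d$ cosets of $2^{k+1}\mathbb Z^d$ contained in $\Lambda_k$. Let $v(x)=\max\{k:x\in\Lambda_k\}$ and $\ell_x=16^{v(x)}$. Then $\mathbb E\ell_x\le\sum_k16^k2^{-dk}<\infty$.

Let $\mathsf t_x$ be the vertical path $\{x\}\times\{0,\dots,\ell_x\}$ in $\mathbb Z^{d+1}$. Give conductance $1$ to the edges of these paths and of $\mathbb Z^d\times\{0\}$, and conductance $0$ to all other edges of $G=\mathbb Z^{d+1}$. The base is still isometrically embedded and $\pi$ is still $1$-Lipschitz. So §6.1 applies, and $d_f=d$.

*The Poincaré inequality.* For large $R$, choose $N=16^m\in[3R,48R)$ and a cube $Q\subset\mathbb Z^d$ of side $N$ containing $[-R,R]^d\cap\mathbb Z^d$. Let $U$ be the set of vertices of $\bigcup_{x\in Q}\mathsf t_x$ of height at most $N$. Then $B_R\subset U\subset B_{CR}$.

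Given $f$, subtract a constant so that $\sum_Qf=0$. The Poincaré inequality for cubes gives $\sum_Qf^2\le CN^2\mathcal E_Q(f)$.

For $0\le k\le m$, partition $Q$ into cubes $Q'$ of side $2^k$. Each contains exactly one point $x\in\Lambda_k$. By the Poincaré inequality for cubes, the means of $f$ on the dyadic subcubes of $Q'$ of sides $2^j$ and $2^{j+1}$ containing $x$ differ by at most $C2^{j(2-d)/2}\mathcal E_{Q'}(f)^{1/2}$. Summing over $j$ gives
$$f(x)^2\le C2^{-dk}\sum_{Q'}f^2+C\mathcal E_{Q'}(f).$$
Since $\min(\ell_x,N)\le\sum_{k\le m}16^k\mathbf 1_{\Lambda_k}(x)$ and $d\ge5$, it follows that
$$\sum_{x\in Q}\min(\ell_x,N)f(x)^2\le C\sum_Qf^2+CN\mathcal E_Q(f)\le CN^2\mathcal E_Q(f).$$
For $y\in\mathsf t_x\cap U$ we have $f(y)^2\le2f(x)^2+2N\mathcal E_{\mathsf t_x\cap U}(f)$. Summing over $y$ gives $\sum_Uc_yf(y)^2\le CN^2\mathcal E_U(f)$. This proves $\mathrm{PI}(2)$.

*The exponents.* Propositions 13(c) and 10, with (BC), give $\overline d_w\le2$. Lemma 5 and Corollary 9 give $2\le d+\tilde\zeta\le\underline d_w$. Hence $d_w=2$ and $\tilde\zeta=2-d$.

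For each $k$ there is $x$ with $v(x)=k$ and $d(o,x)\le C2^k$. The walk from $x$ enters $\mathsf t_x$ and reaches its tip before returning with probability at least $\kappa16^{-k}$. From the tip, the time to reach $x$ is distributed as the exit time of simple random walk from $(-16^k,16^k)$. This time is at least $n=16^{2k}$ with probability at least $\kappa$. By (19), for these $n$,
$$Z(n)\ge\kappa\,2^{k(4-2d)}16^{-k}=\kappa\,n^{-d/4}.$$
Therefore $\underline d_s\le2+d/2<d$. This completes the proof of Theorem 3. ∎
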